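\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\epsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\arraystretch}{1.35}

\begin{document}
\title[$PGL_2(q)$-orbits of lines and pencils in $PG(m,q)$]{On the $PGL_2(q)$-orbits of lines of $PG(m,q)$ and pencils of binary forms}
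\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational normal curve, pencils of binary forms, covariants, orbit enumeration}

\begin{abstract}
The group $G=PGL_2(q)$ acts on $PG(m,q)$ preserving the rational normal curve. A subspace is generic if it misses the curve and lies in no osculating hyperplane. For $m=3$, the number of $G$-orbits of generic lines of each size was conjectured by Davydov, Marcugini and Pambianco, and is now known for all $q$. We determine, for every $m\geq3$ and every $q$, the number of orbits of generic subspaces of codimension $2$ with each stabilizer. This also settles the problem for lines of $PG(m,q)$ whenever the curve defines a polarity, in particular in characteristic greater than $m$. For fixed $m$ the answers are polynomials in $q$ on residue classes, as they are for $m=3$. We prove that for lines this last statement is false in general when there is no polarity.
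\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $m\geq 3$, and let $\cC$ be the rational normal curve
\[ (X,Y)\mapsto (X^m,X^{m-1}Y,\dots,Y^m) \]
in $PG(m,q)$. The action of $G=PGL_2(q)$ on the projective line extends to an action on $PG(m,q)$. We call a subspace of $PG(m,q)$ \emph{generic} if, over $\Fb$, it is disjoint from $\cC$ and is contained in no osculating hyperplane of $\cC$. Lines of $PG(3,q)$ have both dimension $1$ and codimension $2$, so the classical problem on the lines of $PG(3,q)$ extends in two ways.

\begin{prob}\label{P1}
Find the number of $G$-orbits of each size on the generic subspaces of codimension $2$ of $PG(m,q)$.
\end{prob}
\begin{prob}\label{P2}
Do the same for the generic lines of $PG(m,q)$.
\end{prob}

We solve Problem \ref{P1} for all $m$ and $q$, and we find the stabilizers as well. We solve Problem \ref{P2} whenever $\cC$ defines a polarity, and we show that without this hypothesis it does not in general have an answer of the same kind.

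\subsection{Earlier work}
For $m=3$ the answer was conjectured by Davydov, Marcugini and Pambianco \cite[Conjecture 8.2]{DMP}. The conjecture was proved by Ceria and Pavese \cite{CP} for $p=2$, by Kaipa, Patanker and Pradhan \cite{KPP} for $p\geq5$, and by Kaipa and Pradhan \cite{KP} for $p=3$. The fields with $q\leq4$ are treated in \cite{DMP2}. The proofs in \cite{KPP,KP} use the Klein quadric to attach a binary quartic form to a line, and are special to $m=3$.

G\"unay and Lavrauw \cite{GL} regard a line of $PG(3,q)$ as a pencil of cubic forms, and Blokhuis, Pellikaan and Sz\H{o}nyi \cite{BPS} regard it as a rational function. We use both points of view. Rational functions of degree $3$ over $\F_q$, up to M\"obius transformations on both sides, are classified in \cite{MP,HPQZ}.

For general degree the closest result is due to Hou \cite{Hou}, who found the total number of classes of rational functions by Burnside's lemma. His computation amounts to finding the numbers $b(H,m)$ below for cyclic $H$. It does not give the sizes or the stabilizers of the orbits. We know of no earlier solution of either problem for any $m\geq4$.

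\subsection{Outline of the method}
We do not construct invariants or orbit representatives. Instead we count the generic pencils of binary forms that are stable under each subgroup $H\leq G$, and apply M\"obius inversion on the subgroup lattice. The inversion goes back to Hall \cite{Hall}; see \cite{CMOT} for its use on subsets of the projective line.

The work lies in the count. An $H$-stable pencil without base points is a covariant of $H$ without zeros. When $p\nmid|H|$, a maximal rank property reduces the count of these covariants to a single sieve on $\bP^1/H$. When $p$ divides $|H|$, we write the covariants down explicitly.

\subsection{Statement of results}
Throughout, $\ep\in\{\pm1\}$. If $p\neq3$ we define $\kappa\in\{\pm1\}$ by $q\equiv\kappa \bmod 3$, and if $p\neq2$ we define $\eta\in\{\pm1\}$ by $q\equiv\eta\bmod4$. Put
\[
\tau_k^\ep=(q-\ep)\frac{q^{2k}-\ep^k}{q^2-\ep},\qquad \sigma_k^\ep=q^{2k}-\tau_k^\ep,\qquad
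\sum_{h\geq1}\beta_h^\ep y^h=\frac{y(1-\ep y)(1-qy^2)}{(1-qy)(1+y)(1-\ep y^2)}.
\]
Thus $\beta^\ep_1=1$ and $\beta^\ep_2=q-1-\ep$.

We sort the subgroups $H$ of $G$ into \emph{types}, and attach to each type four numbers $w(H)$, $b(H,m)$, $\pi(H)$ and $c(H)$. By convention $b(H,x)=0$ unless $x$ is a positive integer.

\smallskip
\noindent\emph{(A) Groups of order prime to $p$.} These are listed in Table \ref{T1}. The group $C_n^\ep$ is cyclic of order $n$, and its fixed points on $\bP^1$ are rational if $\ep=1$ and conjugate if $\ep=-1$. The group $D_n$ is dihedral of order $2n$. For odd $n$, the superscript in $D_n^\ep$ means that the involutions generate groups of type $C_2^\ep$. In the second row $k=\fl{m/n}$, and $\nu=n-1$ if $\ep=1$, while $\nu=\one_{2\mid n}$ if $\ep=-1$.

\begin{table}[ht]\small
\begin{tabular}{l|l|l|l}
$H$ & conditions & $w(H)$ & $b(H,m)$\\ \hline
$1$ & & $1/|G|$ & $q^{2m-2}$\\
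$C_n^\ep$ & $n\geq2$, $n\mid q-\ep$ & $\frac1{2(q-\ep)}$ & $\sigma_k^\ep$ if $n\nmid m$;\quad $q^{2k-2}+\nu\tau_k^\ep$ if $n\mid m$\\
$D_n^\ep$ & $p>2$, $n\geq3$ odd, $n\mid q\pm1$ & $\frac1{4n}$ & $\beta^\ep_{\ce{m/n}}$ if $n\nmid m$;\quad $b(C_2^\ep,\frac mn)$ if $n\mid m$\\
$D_n$ & $p>2$, $n$ even, $n\mid q\pm1$ & $\frac1{2n}$ ($\frac16$ if $n=2$) & $\beta^+_{\ce{m/n}}$ if $n\nmid m$;\quad $3b(C_2^+,\frac mn)-2b(1,\frac m{2n})$ if $n\mid m$\\
$A_4$ & $p\geq5$ & $\frac1{24}$ & $b(C_3^\kappa,\frac m4)+\bigl(\one_{(m,6)=1}+(1+\kappa)\one_{(m,6)=3}\bigr)\beta^\kappa_{\ce{m/6}}$\\
$S_4$ & $p\geq5$ & $\frac1{24}$ & $b(D_3^+,\frac m4)+\one_{(m,6)=1}\,\beta^+_{\ce{m/12}}$\\
$A_5$ & $p\geq7$, $q\equiv\pm1\bmod5$ & $\frac1{60}$ & $b(1,\frac m{60})+\one_{(m,30)=1}\,\beta^+_{\ce{m/30}}$
\end{tabular}
\medskip
\caption{Subgroups of order prime to $p$.}\label{T1}
\end{table}

\noindent\emph{(B) Groups of order divisible by $p$ with a fixed point.} Let $r=p^e$ with $1<r\leq q$, let $n$ divide $\gcd(q-1,r-1)$, and let $d$ be the order of $p$ modulo $n$. A group has type $B_{r,n}$ if it is conjugate to $\{t\mapsto\zeta t+a:\zeta^n=1,\ a\in E\}$ for some $\F_{p^d}$-subspace $E\subset\F_q$ with $r$ elements. Writing $C_1^+=1$, we put
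\begin{align}
w(B_{r,n})&=\frac{(q/r)^{\one_{n>1}}}{q(q-1)}\prod_{i=0}^{e/d-1}\frac{q-p^{di}}{r-p^{di}},\notag\\
b(B_{r,n},m)&=b\bigl(C_n^+,\tfrac mr\bigr)+\sum_{j=0}^{e-1}q^{\fl{j/d}}\Bigl(z_n\bigl(p^j,\tfrac{m-p^j}r\bigr)+q^{-\one_{n=1}}z_n\bigl(-p^j,\tfrac mr\bigr)\Bigr).\label{eq:B}
\end{align}
Here $z_n(a,0)=1$. For a positive integer $k$,
\begin{equation}\label{eq:z}
z_n(a,k)=(q-1)\cdot\begin{cases}q^{2k-1}&\text{if }n=1,\\ \tau^+_{k/n}&\text{if }n>1\text{ and }n\mid k,\\ \sigma^+_{\fl{k/n}}&\text{if }n>1\text{ and }n\mid k+a.\end{cases}
\end{equation}
In all other cases $z_n(a,k)=0$.

\smallskip
\noindent\emph{(C) Groups of order divisible by $p$ without a fixed point.} These are listed in Table \ref{T2}, in which $\F_r$ is a subfield of $\F_q$. For these groups
\begin{equation}\label{eq:C}
b(H,m)=b_0+\sum_{(a_1,a_2)}\gamma(a_1,a_2),
\end{equation}
where the sum is over the listed pairs, and
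\[
\gamma(a_1,a_2)=\begin{cases}
(q-1)\tau_l^++\one_{l=0}&\text{if $m-a_1$ or $m-a_2$ equals $l|H|$ with $l\in\mathbb Z_{\geq0}$},\\
(q-1)\sigma_l^+&\text{if $d_1$ divides one of $m-a_1,\,m-a_2$ and $d_2$ the other,}\\[-1ex]
&\quad\text{and } l=\fl{(m-a_1)/|H|}\geq0,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{table}[ht]\small
\begin{tabular}{l|l|l|l|l|l}
$H$ & conditions & $w(H)$ & $(d_1,d_2)$ & pairs $(a_1,a_2)$ & $b_0$\\ \hline
$D_n$ & $p=2$, $3\leq n\mid q\pm1$ & $\frac1{2n}$ & $(n,2)$ & $(i,n-i)$, $1\leq i<\frac n2$ & $b(B_{2,1},\frac mn)$\\
$A_5$ & $p=3$, $\F_9\subset\F_q$ & $\frac1{60}$ & $(10,12)$ & $(1,9)$, $(3,7)$ & $b(1,\frac m{60})$\\
$PSL_2(3)$ & $p=3$ & $\frac1{24}$ & $(4,6)$ & $(1,3)$ & $b(B_{3,1},\frac m4)$\\
$PGL_2(3)$ & $p=3$ & $\frac1{24}$ & $(8,6)$ & $(1,3)$ & $b(B_{3,2},\frac m4)$\\
$PSL_2(r)$ & $r>3$ & $\frac1{r^3-r}$ & $(r+1,r^2-r)$ & $(p^j,p^jr)$, $1\le p^j<r$ & $b(1,\frac m{|H|})$\\
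$PGL_2(r)$ & $r>3$ odd & $\frac1{r^3-r}$ & $(r^2-1,r^2-r)$ & $(p^j,p^jr)$, $1\le p^j<r$ & $b(C_2^+,\frac{2m}{|H|})$
\end{tabular}
\medskip
\caption{Subgroups of order divisible by $p$ without a fixed point.}\label{T2}
\end{table}

The numbers $\pi(H)$ are
\begin{gather*}
\pi(1)=(q+1)q^{m-1},\qquad \pi(C_n^\ep)=(1+\ep)q^{\fl{(m-1)/n}},\\
\pi(B_{r,n})=\begin{cases}q^{\fl{j/d}}&\text{if }m=p^j<r,\\ q^{\fl{(k-1)/n}+\#\{0\leq j<e\,:\,p^j\equiv k\bmod n\}}&\text{if }m=kr,\end{cases}
\end{gather*}
and $\pi(H)=0$ in all other cases. The numbers $c(H)$ are as follows.
\begin{center}\small
\begin{tabular}{l|cccccccc}
$H$ & $1$ & $C_2^\ep$ & $C_n^\ep$, $n\geq3$ & $B_{2,1}$ & other $B_{r,n}$ & $D_2$ & $D_n,D_n^\ep$, $n\geq3$ & all others\\ \hline
$m$ not a power of $p$ & $q$ & $2\ep-q$ & $\ep$ & $-q$ & $0$ & $-3$ & $-1$ & $0$\\
$m$ a power of $p$ & $q$ & $\ep$ & $\ep$ & $0$ & $0$ & $-1$ & $-1$ & $-1$
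\end{tabular}
\end{center}

Finally, let $\cl\Gamma$ be a formal symbol for the isomorphism class of a finite group $\Gamma$, and put
\[ \mathbf e(H)=\sum_{K\leq H}\mu(K,H)\cl K, \]
where $\mu$ is the M\"obius function of the subgroup lattice. This depends only on the abstract group $H$. For the groups in (A), with $D_1=C_2$, one has
\begin{equation}\label{eq:e}
\begin{aligned}
\mathbf e(C_n)&=\textstyle\sum_{k\mid n}\mu(k)\cl{C_{n/k}},\qquad
\mathbf e(D_n)=\sum_{k\mid n}k\mu(k)\bigl(\cl{D_{n/k}}-\cl{C_{n/k}}\bigr),\\
\mathbf e(A_4)&=\cl{A_4}-\cl{D_2}-4\cl{C_3}+4\cl1,\\
\mathbf e(S_4)&=\cl{S_4}-\cl{A_4}-3\cl{D_4}-4\cl{D_3}+3\cl{D_2}+4\cl{C_3}+12\cl{C_2}-12\cl1,\\
\mathbf e(A_5)&=\cl{A_5}-5\cl{A_4}-6\cl{D_5}-10\cl{D_3}+20\cl{C_3}+60\cl{C_2}-60\cl1.
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Let $m\geq3$ and let $q$ be any prime power. Let $N_\Gamma$ be the number of $G$-orbits of generic subspaces of codimension $2$ of $PG(m,q)$ with stabilizer isomorphic to $\Gamma$. These orbits have size $|G|/|\Gamma|$, and
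\begin{equation}\label{eq:main}
\sum_\Gamma\frac{N_\Gamma}{|\Gamma|}\,\cl\Gamma=\sum_H w(H)\,\bigl(b(H,m)-\pi(H)+c(H)\bigr)\,\mathbf e(H),
\end{equation}
where $H$ runs over the types in (A), (B) and (C). Types with $n>m$ or $r>m$ contribute nothing. In particular, only Table \ref{T1} is needed when $p>m$.

For each $m$ only finitely many $\Gamma$ occur, and there is a modulus $M$ such that each $N_\Gamma$ is a polynomial in $q$ on each residue class modulo $M$.
\end{thm}

\begin{cor}\label{lines}
Suppose that no $\binom mi$ with $0\leq i\leq m$ is divisible by $p$; this holds whenever $p>m$. Then Theorem \ref{main} also holds for the generic lines of $PG(m,q)$.
\end{cor}

For $m=3$, Theorem \ref{main} is the conjecture of \cite{DMP} in all characteristics at once. The first new case is the following.

\begin{cor}\label{four}
The numbers of $G$-orbits of generic planes of $PG(4,q)$, by stabilizer and size, are given below. For $p\geq5$ the same numbers count the orbits of generic lines.
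\begin{center}\small\upshape
\begin{tabular}{l|cccccccc}
& $1$ & $C_2$ & $C_3$ & $C_4$ & $D_2$ & $D_3$ & $D_4$ & $S_4$\\
& $|G|$ & $|G|/2$ & $|G|/3$ & $|G|/4$ & $|G|/4$ & $|G|/6$ & $|G|/8$ & $|G|/24$\\ \hline
$p\geq5$ & $q^3-q^2-1$ & $2q^2-2q+3-\eta$ & $q-2$ & $3+2\eta$ & $2q-5$ & $q-3$ & $1$ & $1$\\
$p=3$ & $q^3-q^2-1$ & $2q^2-2q+2-\eta$ & $q-1$ & $3+2\eta$ & $2q-5$ & $q-2$ & $1$ & $1$\\
$p=2$ & $q^3-q^2+q-1$ & $2q^2-3q+2$ & $q-2$ & $0$ & $0$ & $q-2$ & $0$ & $0$
\end{tabular}
\end{center}
\end{cor}

One might expect such a table for lines in every dimension and every characteristic. This is false.

\begin{thm}\label{counter}
Let $m=5^k+3$ with $k\equiv36\bmod60$. There is no modulus $M$ such that, for all large powers $q$ of $5$, the number of generic lines of $PG(m,q)$ is a polynomial in $q$ on each residue class modulo $M$. Hence the last assertion of Theorem \ref{main} fails for lines of $PG(m,q)$.
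\end{thm}

We do not decide which of the remaining pairs $(m,p)$ without a polarity admit a table for lines.

Section \ref{setup} fixes the setting. Sections \ref{tame} and \ref{wild} count the stable pencils for subgroups of order prime to $p$ and divisible by $p$, respectively. Section \ref{orbits} proves Theorem \ref{main} and its corollaries, and Section \ref{nopol} proves Theorem \ref{counter}.

\section{Geometric setup}\label{setup}

Let $V=\F_q^2$, and let $V_m$ be the space of binary forms of degree $m$ over $\F_q$. We often write forms as polynomials in an affine coordinate $t$. We write $[h]=(q^h-1)/(q-1)$ and $x_+=\max(x,0)$. For a reduced divisor $D$ on $\bP^1$ over $\F_q$ that consists of $i$ closed points, $\mu(D)=(-1)^i$. The formula for the zeta function of $\bP^1$ gives
\begin{equation}\label{eq:zeta}
\sum_D\mu(D)y^{\deg D}=(1-y)(1-qy).
\end{equation}

We identify $PG(m,q)$ with $\bP(V_m^*)$. The points of $\cC$ are the evaluations at points $P$ of $\bP^1$. The osculating hyperplane at $P$ is defined by $\ell_P^m$, where $\ell_P$ is a linear form vanishing at $P$.

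A subspace of codimension $2$ is the annihilator of a \emph{pencil}, that is, a $2$-dimensional subspace $U\subset V_m$. It misses $\cC$ exactly when $U$ has no base point, and we then call $U$ \emph{free}. It is generic exactly when $U$ is free and $U\otimes\Fb$ contains no $\ell_P^m$.

For $\lambda\in V_m^*$ consider the form
\begin{equation}\label{eq:pol}
\widehat\lambda(x)=\lambda\bigl((t-x)^m\bigr)=\sum_i(-1)^i\tbinom mi\lambda(t^{m-i})\,x^i
\end{equation}
of degree $m$. Its zeros are the points whose osculating hyperplanes contain $\lambda$. The map $\lambda\mapsto\widehat\lambda$ is projectively $G$-equivariant, and it sends evaluation at $P$ to a multiple of $\ell_P^m$. It is bijective exactly under the hypothesis of Corollary \ref{lines}, and it is then the polarity of \cite[\S2]{KPP}.

\begin{lem}\label{weights}
Every subgroup of $G$ has exactly one of the types in (A), (B), (C). The number of subgroups of type $H$ is $w(H)|G|$.
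\end{lem}
\begin{proof}
The list is the classical one; see \cite[Theorems B--D]{Faber}. There are $q(q+\ep)/2$ pairs of rational ($\ep=1$) or conjugate ($\ep=-1$) points. Each pair is fixed pointwise by a cyclic group of order $q-\ep$, and is interchanged by $q-\ep$ involutions. For odd $q$, half of these involutions have rational fixed points. Each $C_n^\ep$ is thus the rotation subgroup of $(q-\ep)/n$ dihedral groups, and a group $D_2$ arises in this way three times. This gives the cyclic and dihedral weights.

A group of type $B_{r,n}$ is determined by its fixed point, by $E$, and, if $n>1$, by a coset of $E$ in $\F_q$. Each remaining type is one conjugacy class. The normalizers of $A_4$, $S_4$, $A_5$, $PSL_2(r)$, $PGL_2(r)$ are $S_4$, $S_4$, $A_5$, $PGL_2(r)$, $PGL_2(r)$, respectively.
\end{proof}

From now on $b(H,m)$ denotes, for $m\geq1$, \emph{the number of $H$-stable free pencils in $V_m$}. We shall prove that it has the values stated in the introduction. Two descriptions of these pencils will be used.

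First, a free pencil is a rational function $f$ of degree $m$, up to M\"obius transformations of the target. It is $H$-stable when $f$ is equivariant for some action of $H$ on the target. A normal subgroup $K$ of $H$ acts trivially on the target exactly when $f$ factors through $\bP^1/K\cong\bP^1$. Hence
\begin{equation}\label{eq:quot}
\#\{\text{$H$-stable free pencils $U$ with $K$ trivial on $\bP(U)$}\}=b(H/K,\,m/|K|).
\end{equation}

Second, let $\tH\leq GL_2(q)$ map onto $H$, and let $\rho$ be a $2$-dimensional representation of $\tH$ over $\F_q$. A \emph{covariant} of type $\rho$ is an element of $\Hom_{\tH}(\rho,V_m)$. Equivalently, it is an equivariant polynomial map $V\to\rho^*$, homogeneous of degree $m$. A covariant without zeros on $\bP^1(\Fb)$ is injective on $\rho$. So the free pencils isomorphic to $\rho$ correspond to the orbits of $\Aut(\rho)$ on the covariants without zeros, and $\Aut(\rho)$ acts freely on these.

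\section{Stable pencils for subgroups of order prime to $p$}\label{tame}

\subsection{A sieve}
\begin{lem}\label{sieve}
Let $\Sigma$ be a finite set of closed points of $\bP^1$. Give a closed point $P$ the weight $\deg P$ if $P\in\Sigma$, and $2\deg P$ otherwise. Let $M$ be an $\F_q$-space of dimension $h$ with subspaces $M_P$. Suppose that for each finite set of closed points, of total weight $s$, the intersection of the corresponding $M_P$ has dimension $(h-s)_+$. Let $\theta_h$ be the number of points of $\bP(M)$ lying in no $\bP(M_P)$.
\begin{enumerate}
\item If $\Sigma$ is a pair of rational $(\ep=1)$ or conjugate $(\ep=-1)$ points, then
\[ \theta_1=1,\qquad \theta_{2k+2}=(q-\ep)\sigma_k^\ep\quad(k\geq0),\qquad \theta_{2k+1}=(q-1)\tau_k^\ep\quad(k\geq1). \]
\item If $\Sigma$ is such a pair together with one more rational point, then $\theta_h=\beta_h^\ep$.
\end{enumerate}
\end{lem}
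\begin{proof}
Put $\Delta(y)=\prod_{P\in\Sigma}(1-y^{\deg P})$. By inclusion--exclusion and \eqref{eq:zeta}, $\theta_h$ is the coefficient of $y^h$ in
\[ \frac{y}{(1-y)(1-qy)}\cdot\Delta(y)\cdot\frac{(1-y^2)(1-qy^2)}{\Delta(y^2)}. \]
In (2) we have $\Delta=(1-y)^2(1-\ep y)$, and this is the series defining $\beta_h^\ep$. In (1) we have $\Delta=(1-y)(1-\ep y)$, and the series equals
\[ y+\frac{(q-\ep)y^2(1-qy^2)+(q-1)(q-\ep)y^3}{(1-q^2y^2)(1-\ep y^2)}. \]
The assertion follows because
\[ \sum_k\tau_k^\ep x^k=\frac{(q-\ep)x}{(1-q^2x)(1-\ep x)},\qquad \sum_k\sigma_k^\ep x^k=\frac{1-qx}{(1-q^2x)(1-\ep x)}.\qedhere \]
\end{proof}

For the rest of this section $p\nmid|H|$, and $\tH$ is the full preimage of $H$ in $GL_2(q)$. Since $\F_q$ is finite, the representations of $\tH$ over $\F_q$ correspond bijectively to the Frobenius-stable isomorphism classes of representations over $\Fb$.

Call $\rho$ \emph{admissible} if, for every $P\in\bP^1(\Fb)$, the character of the stabilizer $\tH_P$ on the fibre of $\cO(m)$ at $P$ occurs in $\rho$. This condition is preserved by Frobenius. It holds for every $H$-stable free pencil. Let $\Sigma\subset\bP^1/H\cong\bP^1$ be the branch locus of the quotient map.

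\begin{lem}\label{cov}
Let $\rho$ be an admissible $2$-dimensional representation over $\F_q$. Suppose that the scalars of $\tH$ act on $\rho$ as they do on $V_m$, and that $\tH_P$ does not act on $\rho$ by scalars for any $P$ above $\Sigma$. Then $M=\Hom_{\tH}(\rho,V_m)$ satisfies the hypothesis of Lemma \ref{sieve}, where $M_P$ consists of the covariants vanishing above $P$. Consequently there are $(q-1)\theta_h/|\Aut(\rho)|$ free pencils isomorphic to $\rho$, where $h=\dim M$.
\end{lem}
\begin{proof}
Let $D$ be the reduced preimage in $\bP^1$ of a set of closed points of total weight $s$. By interpolation, the restriction $V_m\to H^0(D,\cO_D(m))$ is injective or surjective. The functor $\Hom_{\tH}(\rho,-)$ is exact, so
\[ M\longrightarrow\Hom_{\tH}\bigl(\rho,H^0(D,\cO_D(m))\bigr) \]
is also injective or surjective. We compute the dimension of the target over $\Fb$ by Frobenius reciprocity. A regular $H$-orbit in $D$ contributes $2$, and any other orbit contributes $1$. The target therefore has dimension $s$, and the kernel has dimension $(h-s)_+$.
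\end{proof}

\subsection{The entries of Table \ref{T1}}
\begin{prop}\label{propA}
The values of $b(H,m)$ in Table \ref{T1} are correct for all $m\geq1$.
\end{prop}
\begin{proof}
\emph{The trivial group.} The generating series for all pencils in $V_m$ is $y/\bigl((1-y)(1-qy)(1-q^2y)\bigr)$. Removing base points multiplies it by \eqref{eq:zeta}. This gives $b(1,m)=q^{2m-2}$.

\smallskip
\emph{Cyclic groups.} Over $\Fb$ let $H$ be generated by $t\mapsto\zeta t$. Label the character of $\tH$ on $t^i\in V_m\otimes\Fb$ by $i\bmod n$. Frobenius fixes each label if $\ep=1$, and sends $i$ to $m-i$ if $\ep=-1$. Admissibility says that the labels $0$ and $m$ occur in $\rho$. Let $k=\fl{m/n}$.

If $n\nmid m$, then $\rho=\{0,m\}$, $h=2k+2$ and $|\Aut(\rho)|=(q-1)(q-\ep)$. This gives $\sigma_k^\ep$ pencils.

If $n\mid m$, then $\rho=\{0,j\}$ for some $j$. The case $j=0$ gives $q^{2k-2}$ pencils by \eqref{eq:quot}. Exactly $\nu$ of the other choices are Frobenius-stable. Each has $h=2k+1$ and $|\Aut(\rho)|=(q-1)^2$, and so gives $\tau_k^\ep$ pencils.

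\smallskip
\emph{Dihedral groups.} There are three branch points, and the one below the fixed points of $C_n$ is rational. For even $n$, the two fixed points of a reflection lie in one orbit, so all three branch points are rational. For odd $n$ they lie in different orbits, so the other two branch points are rational or conjugate according to $\ep$.

Restrict $\rho$ to $C_n$. A reflection sends the label $i$ to $m-i$. If $n\nmid m$, the restriction must be $\{0,m\}$, so $\rho$ is the irreducible representation induced from the label $0$. A lift of a reflection acts on $\rho$ with two opposite eigenvalues, which are its two possible fibre characters. Thus Lemma \ref{cov} applies, with $h=\fl{m/n}+1=\ce{m/n}$ and $\Aut(\rho)=\F_q^\times$.

If $n\mid m$, the restriction is $\{0,0\}$ or $\{0,n/2\}$. In both cases $\rho$ is reducible over $\Fb$, so $H$ acts on $\bP(U)$ through a cyclic group, which has order at most $2$. For odd $n$, apply \eqref{eq:quot} with $K=C_n$; the quotient has type $C_2^\ep$. For even $n$, apply it to each of the three subgroups of index $2$; each quotient has type $C_2^+$, because the branch points are rational. In the latter case the pencils on which $H$ acts trivially have been counted three times, which accounts for the term $-2b(1,m/2n)$.

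\smallskip
\emph{Polyhedral groups.} For $S_4$ and $A_5$ the three ramification indices are distinct, so the branch points are rational. For $A_4$, the two fixed points of an element of order $3$ lie in different orbits. So the two branch points of index $3$ are rational or conjugate according to $\kappa$.

If $H$ is not faithful on $\bP(U)$, the kernel contains the minimal normal subgroup of $H$. Then \eqref{eq:quot} gives the first term of each entry.

Suppose that $H$ is faithful on $\bP(U)$. Over $\Fb$, regard $\rho$ as a representation of the binary polyhedral group in $SL_2$. The possibilities are $V$, $V\otimes\chi$, $V\otimes\chi^2$ for $A_4$, where $\chi$ has order $3$. For $S_4$ and $A_5$ they are $V$ and one other representation $V'$. The element $-1$ acts on each of these by $-1$, so $m$ is odd.

A generator of a point stabilizer of order $e$ has a lift with eigenvalues $\xi^{\pm1}$ on $V$, where $\xi$ has order $2e$. Admissibility says that $\xi^m$ and $\xi^{-m}$ are eigenvalues of this lift on $\rho$. The eigenvalues on $V'$ are $\xi^{\pm1}$ for $e=2,3$ and $\xi^{\pm3}$ for $e=4,5$. Hence there is exactly one admissible $\rho$ when $m$ is prime to $|H|$, and by uniqueness it is Frobenius-stable. Otherwise there is none, except for $A_4$ with $m\equiv3\bmod6$. In that case $V\otimes\chi$ and $V\otimes\chi^2$ are both admissible, and they are Frobenius-stable exactly when $\kappa=1$.

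It remains to find $h$. An element with eigenvalues $\exp(\pm i\vartheta)$ has Brauer character $\sin((m+1)\vartheta)/\sin\vartheta$ on $V_m$. In the sum over $H$ that computes $|H|h$, the identity contributes $2m+2$ and the involutions contribute $0$. The other elements contribute as follows.
\begin{itemize}
\item For $A_4$, the elements of order $3$ give $8,4,0$ when $m\equiv1,3,5\bmod6$.
\item For $S_4$, those of order $3$ give $8$ or $0$, and those of order $4$ give $12$ or $0$.
\item For $A_5$, those of order $3$ give $20$ or $0$, and those of order $5$ give $36,12,24,0$ when $m\equiv1,3,7,9\bmod10$.
\end{itemize}
In every case $2m<|H|h<2m+|H|$, so $h=\ce{2m/|H|}$. Lemma \ref{cov} now gives the second term of each entry.
\end{proof}

\section{Stable pencils for subgroups of order divisible by $p$}\label{wild}

\subsection{Groups with a fixed point}
\begin{prop}\label{propB}
Formula \eqref{eq:B} holds for all $m\geq1$.
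\end{prop}
\begin{proof}
Let $\zeta$ have order $n$ and put $u=\prod_{a\in E}(t-a)$. Then $\F_q(t)^E=\F_q(u)$ and $u(\zeta t)=\zeta u(t)$. By \eqref{eq:quot}, the pencils on which $E$ acts trivially number $b(C_n^+,m/r)$.

For any other stable free pencil, $E$ has a unique fixed point on the target line. This point is rational and is fixed by $H$; move it to $\infty$. The function $f$ is now determined up to $f\mapsto\alpha f+\beta$, and $a\mapsto f(t+a)-f(t)$ is a nonzero additive map $E\to\F_q$. This map is induced by a unique additive polynomial $L$ of degree less than $r$. So $f$ has a unique expression
\begin{equation}\label{eq:Lg}
f=L(t)+g(u),\qquad g\in\F_q(u).
\end{equation}

Scale $f$ so that $L$ is monic, of degree $p^j$ with $0\leq j<e$. Stability under $t\mapsto\zeta t$ means that $L(\zeta t)=\zeta^{p^j}L(t)$ and that $g(\zeta u)-\zeta^{p^j}g(u)$ is constant. There are $q^{\fl{j/d}}$ choices of $L$. If $n>1$, a unique shift of $g$ by a constant gives $g(\zeta u)=\zeta^{p^j}g(u)$. If $n=1$, then $g$ is only determined modulo constants.

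Let $k=\deg g$. Counting poles in \eqref{eq:Lg} gives $m=kr+p^j$ if $g(\infty)$ is finite, and $m=kr$ otherwise. In the first case we may take $g(\infty)=0$. In the second case $1/g$ vanishes at $\infty$. So it suffices to show, for $a$ prime to $n$, that $z_n(a,k)$ is the number of $g$ of degree $k$ with $g(\infty)=0$ and $g(\zeta u)=\zeta^ag(u)$.

For $k=0$ the only such function is $g=0$. For $n=1$ and $k\geq1$, each of the $q^{2k-2}$ free pencils of degree $k$ gives $q(q-1)$ such functions. For $n>1$ and $k\geq1$, the denominator and numerator of $g$ span a $C_n^+$-stable free pencil with labels $k$ and $k+a$. Each such pencil gives $q-1$ functions. One of the two labels must be $0$, and the cyclic case of Proposition \ref{propA} gives \eqref{eq:z}.
\end{proof}

\subsection{Groups without a fixed point}
We need a special case of the sieve.

\begin{lem}\label{pairs}
Consider pairs $(A,B)$ of binary forms in $u,v$ over $\F_q$, and let $l\geq0$.
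\begin{enumerate}
\item There are $(q-1)^2\sigma_l^+$ pairs of degrees $(l,l)$ such that $uA$ and $vB$ have no common zero.
\item There are $(q-1)\bigl((q-1)\tau_l^++\one_{l=0}\bigr)$ pairs of degrees $(l,l-1)$ such that $A$ and $uvB$ have no common zero.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{sieve}(1) with $\Sigma=\{uv=0\}$, and with $h=2l+2$ or $h=2l+1$ respectively. Imposing common zeros at a set of total weight $s$ leaves a space of dimension $x_++y_+$, where $x+y=h-s$ and $|x-y|\leq1$. This dimension equals $(h-s)_+$, as required.
\end{proof}

\begin{prop}\label{propC}
Formula \eqref{eq:C} holds for all $m\geq1$.
\end{prop}
\begin{proof}
\emph{Step 1: reducible pencils.} The pencil $U$ is reducible over $\Fb$ exactly when the image of $H$ in $PGL(U)$ has a normal Sylow $p$-subgroup with cyclic quotient. This happens exactly when the following normal subgroup $K$ acts trivially:
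\begin{itemize}
\item $K=C_n$ for $D_n$, and $K=A_5$ for $A_5$;
\item $K$ is the normal four-group for $PSL_2(3)$ and $PGL_2(3)$;
\item $K=PSL_2(r)$ for $PSL_2(r)$ and $PGL_2(r)$ with $r>3$.
\end{itemize}
For $PGL_2(r)$ with $r>3$, the quotient has type $C_2^+$, because both branch points of $\bP^1\to\bP^1/H$ are rational. By \eqref{eq:quot} there are $b_0$ reducible pencils in each case.

\smallskip
\emph{Step 2: invariants and covariants.} Take $\tH=D_n\subset SL_2(q)$, $SL_2(5)\subset SL_2(9)$, $SL_2(r)$ or $GL_2(r)$, according to the type of $H$. We claim the following.
\begin{itemize}
\item The invariant ring of $\tH$ is $\F_q[\Phi,\Psi]$, where $\Phi$ and $\Psi$ have degrees $d_1$ and $d_2$ and no common zero.
\item The types $\rho$ that can occur for absolutely irreducible free pencils correspond to the pairs $(a_1,a_2)$ of Table \ref{T2}.
\item Each such $\rho$ has covariants $e_1,e_2$ of degrees $a_1,a_2$ without zeros, and $\det(e_1,e_2)$ has the same zeros as $\Phi$.
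\end{itemize}
Recall that two invariants without a common zero generate the invariant ring if the product of their degrees is $|\tH|$; see \cite[\S3.7]{DK}.

For $D_n$, diagonalize the rotations over $\Fb$. Then $\Phi=X^n+Y^n$ and $\Psi=XY$. The irreducible representations of dimension $2$ are indexed by $1\leq i<n/2$, and we take $e_1=(X^i,Y^i)$ and $e_2=(Y^{n-i},X^{n-i})$. These representations have characters in $\F_q$. Each of $\Phi,\Psi,e_1,e_2$ spans the invariants or covariants of its degree, as Step 3 shows for $e_1,e_2$ when read over $\Fb$. So all of these can be defined over $\F_q$.

For $SL_2(r)$ and $GL_2(r)$, put $\Phi_r=XY^r-X^rY$. We use Dickson's invariants \cite{Dickson}, namely $\Psi=\Phi_{r^2}/\Phi_r$, and $\Phi=\Phi_r$ or $\Phi_r^{r-1}$ respectively. The absolutely irreducible representations of dimension $2$ are the Frobenius twists $V^{(p^j)}$ with $1\le p^j<r$, tensored with a power of the determinant in the case of $GL_2(r)$. The value of a covariant at $(1,0)$ is fixed by the stabilizer of this vector. So if the covariant has no zero, the power of the determinant in $\rho^*$ is trivial. Take $e_1=(X^{p^j},Y^{p^j})$ and $e_2=(X^{p^jr},Y^{p^jr})$, whose determinant is $\Phi_r^{p^j}$.

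For $A_5$, take $\Phi=\Phi_9$, and let $\Psi$ be the form of degree $12$ vanishing at the fixed points of the elements of order $5$. It is invariant because $SL_2(5)$ is perfect. The irreducible representations of dimension $2$ are $V$ and $V^{(3)}$. For $V$, take $e_1=(X,Y)$ and $e_2=(X^9,Y^9)$.

For $V^{(3)}$, take $e_1=(X^3,Y^3)$. In characteristic $0$, the seventh symmetric power of $V$ is the sum of $V'$ and an irreducible representation of dimension $6$, and the latter has $3$-defect zero. Hence $V^{(3)}$ is a summand of $V_7$, which gives a nonzero covariant $e_2$ of degree $7$. It has no zero, because every orbit has at least $10$ points. It is not a multiple of $e_1$, because there is no invariant of degree $4$. So $\det(e_1,e_2)$ is a nonzero invariant of degree $10$, and hence a multiple of $\Phi$. This proves the claim.

Table \ref{T2} also shows that $N:=|H|=\operatorname{lcm}(d_1,d_2)$, and that $\delta=a_1-a_2$ satisfies
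\begin{equation}\label{eq:delta}
\gcd(d_1,d_2)\mid\delta,\qquad d_1\nmid\delta,\qquad d_2\nmid\delta,\qquad|\delta|<d_1+d_2.
\end{equation}

\smallskip
\emph{Step 3: a basis for the covariants.} Let $A,B$ be invariants such that $Ae_1+Be_2$ is homogeneous. An invariant whose degree is not a multiple of $d_2$ is divisible by $\Phi$. So by \eqref{eq:delta}, at least one of $A,B$ is divisible by $\Phi$. Since $e_1,e_2$ have no zeros and are independent where $\Phi\neq0$, it follows that
\begin{equation}\label{eq:zeros}
\text{the zeros of $Ae_1+Be_2$ are the common zeros of $A$ and $B$.}
\end{equation}
For any covariant $e$, Cramer's rule gives $\Phi^ie=Ae_1+Be_2$ with $A,B$ invariant. If $i>0$, then \eqref{eq:zeros} shows that $\Phi$ divides both $A$ and $B$, so $i$ can be lowered. Thus $e_1,e_2$ is a basis of the covariants over $\F_q[\Phi,\Psi]$.

\smallskip
\emph{Step 4: the count.} We must count pairs of invariants $(A,B)$ of degrees $m-a_1$ and $m-a_2$ without a common zero, and divide by $q-1$. Put $u=\Phi^{N/d_1}$ and $v=\Psi^{N/d_2}$. A multiple $s$ of $\gcd(d_1,d_2)$ has a unique expression
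\[ s=\alpha d_1+\beta d_2+lN,\qquad 0\leq\alpha d_1<N,\quad 0\leq\beta d_2<N,\quad l\in\mathbb Z. \]
The invariants of degree $s$ are the products of $\Phi^\alpha\Psi^\beta$ with forms of degree $l$ in $u,v$. To avoid a common zero, $d_1$ must divide one of the two degrees, and so must $d_2$. There are two cases.

Suppose that one degree is $lN$. By \eqref{eq:delta}, the other has $\alpha,\beta>0$. Then $\alpha d_1+\beta d_2$ lies between $d_1+d_2$ and $2N-d_1-d_2$, and it is congruent to $\pm\delta$ modulo $N$. It therefore equals $N\pm\delta$, and the other degree is $\alpha d_1+\beta d_2+(l-1)N$. Lemma \ref{pairs}(2) applies.

Otherwise the degrees are $\alpha d_1+lN$ and $\beta d_2+l'N$ with $\alpha,\beta>0$. Then $|\alpha d_1-\beta d_2|\leq N-d_1-d_2$, and \eqref{eq:delta} forces $l=l'$. Lemma \ref{pairs}(1) applies. In both cases the number of pencils is $\gamma(a_1,a_2)$.
\end{proof}

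\section{Orbits of generic pencils and lines}\label{orbits}

\begin{prop}\label{generic}
For $m\geq3$, the number of $H$-stable generic pencils is
\[ g(H)=b(H,m)-\pi(H)+c(H). \]
\end{prop}
\begin{proof}
For a free pencil $U$, put $T(U)=\{P\in\bP^1(\Fb):\ell_P^m\in U\otimes\Fb\}$. We first show that $\pi(H)$ counts the pairs $(U,P)$ in which $U$ is an $H$-stable free pencil and $P\in T(U)$ is rational and fixed by $H$.

Take $P=\infty$. Then $U$ is spanned by $1$ and a monic polynomial $f$ of degree $m$, which is unique modulo constants. For $H=1$ there are $q^{m-1}$ choices of $f$. For $H=C_n^+$, only the monomials $t^i$ with $i\equiv m\bmod n$ may occur, which leaves $q^{\fl{(m-1)/n}}$ choices.

For $H=B_{r,n}$, write $f$ as in \eqref{eq:Lg}, with $g$ a polynomial and with $L=0$ allowed. If $g$ is constant, then $m=p^j<r$ and there are $q^{\fl{j/d}}$ choices. Otherwise $m=kr$ with $k=\deg g$, and all exponents in $L$ and in $g$ (modulo constants) are congruent to $k$ modulo $n$. This gives the stated value. The other groups have no fixed point.

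The forms $X^m$, $Y^m$, $(X+Y)^m$ are linearly dependent exactly when $m$ is a power of $p$. Suppose that $m$ is not a power of $p$. Then $|T(U)|\leq2$. A stable pencil with $|T(U)|=1$ is counted once by $\pi(H)$. The stable pencils with $|T(U)|=2$ correspond to the pairs of points that are stable under $H$ and under Frobenius. Such a pencil is counted twice by $\pi(H)$ if both points are rational and fixed by $H$, and not at all otherwise. So the correction to $b-\pi$ is the number of stable pairs of the first kind minus the number of the second kind.

For $H=1$ this difference is $\binom{q+1}2-\binom q2=q$. For $C_n^\ep$ the pair of fixed points contributes $\ep$. An involution interchanges $q-\ep$ further pairs if $q$ is odd, and $q$ pairs if $q$ is even. The group $D_n$ has one stable pair if $n\geq3$, and three if $n=2$. No other group has a stable pair. These are the values in the first row for $c(H)$.

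Now suppose that $m$ is a power of $p$. The only pencil with $|T(U)|\geq2$ is the span of $X^m$ and $Y^m$. It is $G$-stable and has $T(U)=\bP^1(\Fb)$. So the correction is the number of rational fixed points of $H$ minus one. These are the values in the second row.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Let $G_U$ be the stabilizer of a generic pencil $U$. By the definition of the M\"obius function, $\sum_{H\leq G_U}\mathbf e(H)=\cl{G_U}$. Summing over $U$ gives
\[ \sum_{H\leq G}g(H)\,\mathbf e(H)=\sum_\Gamma N_\Gamma\frac{|G|}{|\Gamma|}\cl\Gamma. \]
Now \eqref{eq:main} follows from Lemma \ref{weights} and Propositions \ref{propA}, \ref{propB}, \ref{propC} and \ref{generic}.

If $n>m$, then $g(C_n^\ep)=1-(1+\ep)+\ep=0$. If $r>m$, then $b(B_{r,1},m)=\pi(B_{r,1})$ and $c(B_{r,1})=0$, so $g(B_{r,1})=0$. Every type with $n>m$ or $r>m$ contains one of these groups, and so stabilizes no generic pencil. This leaves a finite list of types that depends only on $m$.

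The conditions for the remaining types to occur, and the case distinctions in the formulas, are congruence conditions on $q$. (The product in $w(B_{r,n})$ vanishes automatically when $r>q$.) So each $N_\Gamma$ is a rational function of $q$ on each class modulo a suitable $M$. A rational function over $\mathbb Q$ that takes integer values at infinitely many integers is a polynomial. On a class containing only finitely many prime powers there is nothing to prove. \qed

\subsection*{Proof of Corollary \ref{lines}}
The polarity \eqref{eq:pol} gives a $G$-equivariant bijection from lines to pencils. A line meets $\cC$ exactly when its pencil contains some $\ell_P^m$. It lies in an osculating hyperplane exactly when its pencil has a base point. So generic lines correspond to generic pencils. \qed

\subsection*{Proof of Corollary \ref{four}}
Let $\varphi_\Gamma$ be the sum of $w(H)g(H)$ over the types $H$ isomorphic to $\Gamma$. The formulas give the following values; all other $\varphi_\Gamma$ vanish. We include $m=3$ for comparison.
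\begin{center}\small
\begin{tabular}{ll|ccccccccc}
$m$ & $p$ & $1$ & $C_2$ & $C_3$ & $C_4$ & $D_2$ & $D_3$ & $D_4$ & $A_4$ & $S_4$\\ \hline
$3$ & $\geq5$ & $q-1$ & $q-3$ & $\frac{1+\kappa}2$ & $0$ & $\frac{q-5}6$ & $0$ & $0$ & $\frac{1+\kappa}{24}$ & $0$\\
$3$ & $3$ & $q-1$ & $q-2$ & $0$ & $0$ & $\frac{q-3}6$ & $0$ & $0$ & $0$ & $0$\\
$3$ & $2$ & $q-1$ & $q-2$ & $\frac{1+\kappa}2$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$\\ \hline
$4$ & $\geq5$ & $q^3-1$ & $q^2+q-2$ & $\frac{q-2}2$ & $\frac{2+\eta}2$ & $\frac{3q-5}6$ & $\frac{q-2}6$ & $\frac14$ & $\frac1{24}$ & $\frac1{24}$\\
$4$ & $3$ & $q^3-1$ & $q^2+q-2$ & $\frac{q-1}2$ & $\frac{2+\eta}2$ & $\frac{3q-5}6$ & $\frac{q-1}6$ & $\frac14$ & $\frac1{24}$ & $\frac1{24}$\\
$4$ & $2$ & $q^3-1$ & $q^2-q$ & $\frac{q-2}2$ & $0$ & $0$ & $\frac{q-2}6$ & $0$ & $0$ & $0$
\end{tabular}
\end{center}
Expanding $\sum\varphi_\Gamma\,\mathbf e(\Gamma)$ by \eqref{eq:e}, the last three rows give the corollary. \qed

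\medskip
The first three rows give the table conjectured in \cite{DMP}. For example, when $p\geq5$ they give
\[ N_1=\tfrac{q-\kappa}3,\quad N_{C_2}=q-1,\quad N_{C_3}=1+\kappa,\quad N_{D_2}=\tfrac{2q-10-(1+\kappa)/2}3,\quad N_{A_4}=\tfrac{1+\kappa}2, \]
as in \cite{KPP}.

\begin{rem}
The same inversion applies to any $G$-stable set of pencils. With $b(H,m)$ in place of $g(H)$, it counts the classes of rational functions of degree $m$ with each stabilizer, which refines \cite{Hou}.

It also counts the orbits of all subspaces of codimension $2$, generic or not. Factoring out the base divisor shows that the number of all $H$-stable pencils in $V_m$ is the coefficient of $y^m$ in
\[ \prod_P\bigl(1-y^{|H|\deg P/e_P}\bigr)^{-1}\cdot\sum_{k\geq1}b(H,k)y^k. \]
Here $P$ runs over the closed points of $\bP^1/H$, and $e_P$ is the ramification index above $P$.
\end{rem}

\section{Lines in the absence of a polarity}\label{nopol}

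We now prove Theorem \ref{counter}. Let $Q=5^k$ with $k\equiv36\bmod60$, let $m=Q+3$, and let $q=5^n$. Call a function of $n$ \emph{elementary} if, for large $n$, it is a finite sum $\sum_ic_i(\zeta_i5^{j_i})^n$, where the $\zeta_i$ are roots of unity and $j_i\in\mathbb Z$. A function that is polynomial in $q$ on residue classes is elementary. We write $A\approx B$ if $A-B$ is elementary.

\subsection{Reduction to a sum over sextic divisors}
For $a\leq3$ put
\[ W_a=\{AX^Q+BY^Q:A,B\in V_a\}. \]
This is a $GL_2$-stable space of forms of dimension $2a+2$. Since $(t-x)^m=(t^Q-x^Q)(t-x)^3$, the map \eqref{eq:pol} has image $W_3$ and a kernel of dimension $m-7$. So there are $q^{2(m-7)}\mathcal N$ lines lying in no osculating hyperplane, where $\mathcal N$ is the number of free pencils in $W_3$.

A point of $\cC$ lies on no osculating hyperplane but its own, and a line meets $\cC$ in at most two points. It follows by inclusion--exclusion that $(q+1)q^{m-1}-q$ of these lines meet $\cC$. It is therefore enough to show that $\mathcal N$ is not elementary.

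Let $D$ be a reduced divisor of degree $s$ on $\bP^1$. The kernel of the surjection $\cO^2\to\cO_D(Q)$ given by $(X^Q,Y^Q)$ is isomorphic to $\cO(-d)\oplus\cO(d-s)$, for some $d=d(D)$ with $0\leq d\leq s/2$. So the forms in $W_a$ that vanish on $D$ form a space of dimension
\[ h_a(D)=(a+1-d)_++(a+1+d-s)_+. \]
We have $d=0$ only if $s\leq1$. For $s\geq3$, we have $d=1$ exactly when $x\mapsto x^Q$ agrees on $D$ with a M\"obius transformation. Normalizing three points of $D$ to $0,1,\infty$, we see that this holds exactly when $D$ is projectively equivalent over $\Fb$ to a subset of $\bP^1(\F_Q)$.

Let $M_s^{(d)}$ be the sum of $\mu(D)$ over the reduced divisors $D$ over $\F_q$ of degree $s$ with $d(D)=d$. We shall use the following observation twice.

Suppose that $PGL_2$ acts freely on a variety $Z$ with quotient $\mathcal Y$, and that an action of $S_s$ commutes with this action. By Lang's theorem, for $\sigma\in S_s$ the equation $\mathrm{Frob}_q(z)=\sigma z$ has $|G|$ times as many solutions in $Z$ as in $\mathcal Y$. Moreover $\mu(D)=(-1)^s\sgn(\mathrm{Frob}_q|_D)$.

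For $s\geq3$, the ordered $s$-tuples with $d=1$ have a finite quotient $\mathcal Y_s$. Hence $(-1)^sM_s^{(1)}/|G|$ is the trace of $\mathrm{Frob}_q$ on the sign-isotypic part of the permutation module of $\mathcal Y_s$. In particular,
\begin{equation}\label{eq:M1}
M_s^{(1)}/|G|\ \text{ is an integer, and is periodic in $n$.}
\end{equation}

\begin{lem}\label{reduce}
Put $R_s=\sum_{\deg D=s}\mu(D)[h_2(D)]$. Then $\mathcal N\approx-R_6$.
\end{lem}
\begin{proof}
By inclusion--exclusion, $\mathcal N=\sum_D\mu(D)\binom{h_3(D)}2_q$. The Gaussian coefficient here equals $\binom{(8-s)_+}2_q$, unless $d=1$ and $s\geq6$, or $d=2$ and $s\geq7$. In the last case it is $1$ instead of $0$. The exceptional cases have $s\leq Q+2$. By \eqref{eq:zeta} and \eqref{eq:M1}, we get $\mathcal N\approx\sum_{s\geq7}M_s^{(2)}$.

For $s\leq5$ we have $h_2(D)=6-s$, unless $(s,d)=(5,1)$. So $R_s\approx0$ in this range. For $s\geq6$ we have $h_2(D)=2,1,0$ according as $d=1$, $d=2$ or $d\geq3$. So $R_s\approx M_s^{(2)}$ in this range. Finally, $\sum_sR_s$ counts the points of $\bP(W_2)$ given by forms without a zero, and so it equals $0$. The lemma follows.
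\end{proof}

\subsection{An auxiliary surface}
\begin{lem}\label{surface}
There are algebraic integers $\alpha_i$ with $|\alpha_i|\geq\sqrt5$, and signs, such that $R_6=|G|\sum_i\pm\alpha_i^n$ for all $n\geq1$.
\end{lem}
\begin{proof}
Consider the closed subscheme
\[ \overline Z=\{(f,x_1,\dots,x_6):x_1+\dots+x_6\leq\operatorname{div}f\}\subset\bP(W_2)\times(\bP^1)^6 \]
over $\F_5$. Let $Z$ be the open part on which no three of the $x_i$ coincide.

Write $f=A'(AX^Q+BY^Q)$, with $A$ and $B$ coprime of degree $i\in\{0,1,2\}$. If $i=0$, then at least four of the $x_j$ coincide. If $i\geq1$, the zeros of the second factor are the solutions of $x^Q=\psi(x)$, where $\psi=-B/A$. Their multiplicities are the ramification indices of $\psi$. So for $i\geq1$ the form $f$ has no triple zero and at most two double zeros. In particular, the image of $\overline Z$ in $(\bP^1)^6$ contains no strictly semistable point, and $Z$ is the preimage of the stable locus.

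We show that $Z$ is smooth of pure dimension $5$. Near a point of $Z$ it is defined by six equations. An unrepeated $x_i$ gives the equation $f(x_i)=0$. A coincident pair $x_i=x_j$ gives $f(x_i)=0$ and the divided difference $f[x_i,x_j]=0$.

At a simple zero of $f$, the equation $f(x_i)=0$ has nonzero derivative in $x_i$. So does each divided difference, since $f$ has no triple zero. These equations involve disjoint sets of the variables $x_i$. The differentials of the remaining equations are the evaluations of $df\in W_2$ at double zeros of $f$. There are at most two of these zeros, and $W_2$ separates points. So the six differentials are independent.

The group $PGL_2$ acts freely on $Z$, and normalizing three distinct $x_i$ gives local slices. Hence $\mathcal Y=Z/PGL_2$ is smooth of pure dimension $2$. It is proper over the geometric invariant theory quotient of the image of $\overline Z$. That quotient is projective, and it is an orbit space because the semistable points are stable \cite{GIT}. So $\mathcal Y$ is a smooth proper surface, hence projective, and $S_6$ acts on it.

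Consider
\[ T(n)=\frac1{720}\sum_{\sigma\in S_6}\sgn(\sigma)\,\#\{y\in\mathcal Y(\Fb):\mathrm{Frob}_q(y)=\sigma y\}. \]
A point with $x_i=x_j$ is fixed by a transposition, so its contributions cancel. By the observation preceding \eqref{eq:M1}, the other points give $T(n)=R_6/|G|$. By the Lefschetz trace formula, $T(n)$ is the alternating trace of $\mathrm{Frob}_q$ on the sign-isotypic part of the $\ell$-adic cohomology of $\mathcal Y$. The eigenvalues of $\mathrm{Frob}_5$ on $H^j$ are algebraic integers of absolute value $5^{j/2}$ \cite{Deligne}. It remains to exclude $j=0$.

Suppose that a geometric component of $\mathcal Y$ had no point with some $x_i=x_j$. It would map to the affine variety of six distinct ordered points modulo $PGL_2$, and being proper it would map to a single point. This is impossible, because the fibres have dimension $h_2(D)-1\leq1$. So each component is preserved by a transposition, and the sign character does not occur in $H^0$.
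\end{proof}

\begin{lem}\label{five}
For $q=5$, the number $T(1)=R_6/|G|$ is an integer congruent to $3$ modulo $5$.
\end{lem}
\begin{proof}
By \eqref{eq:zeta}, the sum of $\mu(D)$ over all reduced divisors of degree $6$ is zero. Hence
\[ R_6=5M_6^{(1)}-\sum_{\deg D=6,\ h_2(D)=0}\mu(D). \]
Since $12\mid k$, a divisor with no closed point of degree $5$ lies in $\bP^1(\F_Q)$, and so has $h_2=2$. Any other $D$ consists of a rational point and a point of degree $5$, and has $\mu(D)=1$. There are $6$ choices for the rational point. Move it to $\infty$, and let $x$ be a root of the quintic. Then $x^Q=x^5$, because $k\equiv1\bmod5$. So $h_2(D)>0$ exactly when $1,x,x^2,x^5,x^6$ are linearly dependent over $\F_5$. If $x^5=ax^4+bx^3+cx^2+\cdots$, this says that $b^2=ac$.

We count the monic irreducible quintics over $\F_5$ with $b^2=ac$. The affine group, of order $20$, acts on them.
\begin{itemize}
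\item If $a=c=0$, the irreducible quintics are the four polynomials $x^5-x-e$ with $e\neq0$.
\item If $a=0$ and $c\neq0$, each orbit has size $20$ and contains exactly one polynomial $x^5+x^2+e$. This has a root in $\F_5$ for $e=0,3,4$. It has the factor $x^2-x+2$ for $e=1$, and it is irreducible for $e=2$.
\item If $a\neq0$, each orbit has size $20$ and contains exactly one polynomial $x^5+x^4+e'x+e$. This has no root in $\F_5$ exactly when $(e',e)$ is one of
\[ (4,1),\ (4,2),\ (4,3),\ (0,4),\ (1,4),\ (2,4),\ (3,4). \]
An irreducible quadratic $x^2-sx+s'$ divides it exactly when $e'=1-s^3+2ss'$ and $e=s's^2-s'^2-s$. Running through the ten irreducible quadratics removes $(2,4)$, $(4,2)$, $(3,4)$ and $(4,3)$. Three pairs remain.
\end{itemize}
So $4+20+60=84$ of the $624$ monic irreducible quintics satisfy $b^2=ac$. Therefore
\[ T(1)=\frac{5M_6^{(1)}}{|G|}-\frac{6\cdot540}{120}=\frac{5M_6^{(1)}}{|G|}-27, \]
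and \eqref{eq:M1} completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{counter}}
Suppose that the number of generic lines is elementary. Then so is $\mathcal N$. By Lemma \ref{reduce}, so is $R_6=(125^n-5^n)T(n)$. Using Lemma \ref{surface}, write $T(n)=\sum_\alpha c_\alpha\alpha^n$, with distinct $\alpha$ and nonzero integers $c_\alpha$.

Assume that some $\alpha$ is not of the form $\zeta5^j$, with $\zeta$ a root of unity and $j\in\mathbb Z$. Choose such an $\alpha$ of largest absolute value. Then $(125\alpha)^n$ occurs in $R_6$ with coefficient $c_\alpha\neq0$. This contradicts the linear independence of distinct exponential functions.

So every $\alpha$ has the form $\zeta5^j$, and $j\geq1$ because $|\alpha|\geq\sqrt5$. Then $T(1)/5$ is an algebraic integer, which contradicts Lemma \ref{five}. Thus the number of generic lines is not elementary. This number equals $|G|\sum_\Gamma N'_\Gamma/|\Gamma|$, where $N'_\Gamma$ counts the orbits of generic lines with stabilizer $\Gamma$. The last assertion of the theorem follows. \qed

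\end{document}
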